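\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[A short proof of $2$-strong uniqueness]{A short proof of $2$-strong uniqueness in complex polytope norms and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A52, 41A65, 47A58, 52A21.}

\begin{abstract}
Kobos and Lewicki proved that a unique best approximation of a real vector in a real subspace is $2$-strongly unique, if the ambient norm is a complex polytope norm with real vertices or the dual of such a norm. We give a short proof that treats both classes at once: multiply the error by $1-it$, take the real part and apply the real theorem. The same proof yields their corresponding theorem on minimal projections. We also shorten their proof that the two classes are disjoint and answer two of their questions. Namely, in every complex polytope space uniqueness implies $2$-strong uniqueness, and for real data it implies $1$-strong uniqueness.
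\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a subspace of a real or complex normed space $X$ and let $x \in X \setminus Y$. A point $y_0 \in Y$ nearest to $x$ is a \emph{best approximation} for $x$ in $Y$. Given $\alpha \geq 1$, it is called \emph{$\alpha$-strongly unique} if for some $r>0$ and all $y \in Y$
$$\|x-y\|^{\alpha} \geq \|x-y_0\|^{\alpha} + r\|y-y_0\|^{\alpha}.$$
Estimates of this kind go back to Newman and Shapiro \cite{NS}, who obtained them for Haar subspaces of $C(K)$, with order $1$ for real scalars and order $2$ for complex ones. The later development is surveyed in \cite{KP}.

A norm on $\R^n$ is a \emph{real polytope norm} if its unit ball is a polytope, that is, if the norm is a maximum of finitely many linear functionals. For these norms we have the following classical fact (see Jittorntrum and Osborne \cite{JO}).

\begin{twr}
\label{real}
For a real polytope norm, a unique best approximation in a subspace is $1$-strongly unique.
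\end{twr}

The two descriptions of a real polytope norm lead to two complex notions, studied by Guglielmi and Zennaro \cite{GZ}. A \emph{complex polytope norm} on $\CC^n$ with \emph{vertices} $u_1, \ldots, u_N \in \CC^n$ is given by
\begin{equation}
\label{vertices}
\|z\| = \min \Big\{ \sum_{j=1}^N |a_j| : \ a_j \in \CC, \ z = \sum_{j=1}^N a_ju_j \Big\},
\end{equation}
and an \emph{adjoint complex polytope norm} with \emph{facets} $f_1, \ldots, f_M \in (\CC^n)^*$ is given by
\begin{equation}
\label{facets}
\|z\| = \max_{1 \leq j \leq M} |f_j(z)|.
\end{equation}
The dual of \eqref{facets} is the complex polytope norm with vertices $f_1, \ldots, f_M$. We do not require the systems of vertices or facets to be minimal. A vector, functional or matrix is \emph{real} if its coordinates are real, and a subspace of $\CC^n$ is \emph{real} if it is spanned by real vectors.

Kobos and Lewicki \cite{KL} set out to find complex counterparts of Theorem \ref{real}. They showed that in the complex space $\ell_\infty^4$ uniqueness does not even imply $2$-strong uniqueness \cite[Example 3.4]{KL}. Their main positive result is the following.

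\begin{twr}[{\cite[Theorem 4.6]{KL}}]
\label{main}
Let $X$ be $\CC^n$ with a norm \eqref{vertices} having real vertices, or with a norm \eqref{facets} having real facets. If a real vector $x \notin Y$ has a unique best approximation $y_0$ in a real subspace $Y$, then $y_0$ is real and $2$-strongly unique. In the case \eqref{facets}, it is not $\alpha$-strongly unique for any $\alpha<2$.
\end{twr}

Our goal is to give a simpler proof of this theorem. The only earlier proof known to us is the original one, which handles the two classes separately. For \eqref{facets}, the problem is reduced by means of an auxiliary norm to the vector $(1, \ldots, 1)$ in an $\ell_\infty$ space, where it is solved by a case analysis \cite[Lemma 4.2 and Theorem 4.3]{KL}. For \eqref{vertices}, the problem is localized \cite[Lemma 3.8]{KL}, and a second case analysis is combined with estimates of the coefficients in an optimal representation.

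We keep from \cite{KL} the idea of applying Theorem \ref{real} to the real vectors of $Y$. All the steps just listed are replaced by the single inequality \eqref{rotation}, evaluated at two values of a real parameter. It uses nothing about the norm except its invariance under conjugation, and it gives a global estimate at once. It turns the real constant $r$ into $r^2/4$, with no further dependence on the dimension or on the number of vertices or facets. The underlying bound $\|\re(\zeta z)\| \leq |\zeta| \|z\|$ is standard in the theory of complexifications, where it expresses the minimality of the Taylor norm (see \cite{MST}).

Section \ref{secreal} contains the whole proof of Theorem \ref{main}, including a proof of Theorem \ref{real}. There we also show that in the case \eqref{vertices} the order is always $1$ (Theorem \ref{orderone}), which was left open in \cite{KL}. The remaining sections concern the other principal results of that paper. In Section \ref{secfaces}, one estimate for the distance to a face shows that the two classes of norms are disjoint (Theorem \ref{disjoint}). It also shows that for the norms \eqref{vertices} uniqueness implies $2$-strong uniqueness without any assumption of reality (Theorem \ref{general}), which answers another question from \cite{KL}. Section \ref{secproj} deals with minimal projections.

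In what follows, subspaces are non-zero and proper, and $B_X$, $S_X$ stand for the unit ball and sphere of $X$. Conjugation, $\re$ and $\im$ act coordinatewise. For a subspace $Y \subseteq \CC^n$ we put $Y_\R = Y \cap \R^n$. Since $\re z = (z+\bar z)/2$ and $\im z = (z - \bar z)/(2i)$, the subspace $Y$ is real exactly when it is invariant under conjugation, and then $Y = Y_\R + iY_\R$.

\section{Strong uniqueness of a best approximation in real subspaces}
\label{secreal}

To keep the argument self-contained, we first recall the usual proof of the real result.

\begin{proof}[Proof of Theorem \ref{real}]
After a translation, $0$ is the unique best approximation for $x$ in $Y$. Write $\|z\| = \max_j h_j(z)$ with finitely many linear functionals $h_j$, and put $p(w) = \max \{ h_j(w) : h_j(x) = \|x\| \}$. Then
$$\|x+w\| \geq \|x\| + p(w)$$
for all $w$, with equality for small $w$. By uniqueness, $p(w)>0$ for small non-zero $w \in Y$. As $p$ is continuous and positively homogeneous, $p(w) \geq r\|w\|$ on $Y$, where $r = \min_{S_Y} p > 0$.
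\end{proof}

The next lemma carries out the passage from real to complex scalars.

\begin{lem}
\label{transfer}
Suppose that a norm on $\CC^n$ satisfies $\|\bar z\| = \|z\|$ for all $z$. Let $Y$ be a real subspace, $x$ a real unit vector and $r>0$. If
\begin{equation}
\label{sharp}
\|x+w\| \geq 1 + r\|w\| \quad \text{for all } w \in Y_\R,
\end{equation}
then
$$\|x+y\|^2 \geq 1 + \frac{r^2}{4}\|y\|^2 \quad \text{for all } y \in Y.$$
\end{lem}

\begin{proof}
Write $y = u+iv$ with $u, v \in Y_\R$. For $t \in \R$, the real part of $(1-it)(x+y)$ is $x+u+tv$. Since $\|\re z\| = \frac12 \|z + \bar z\| \leq \|z\|$, we get
\begin{equation}
\label{rotation}
\sqrt{1+t^2} \, \|x+y\| \geq \|x+u+tv\| \geq 1 + r\|u+tv\|.
\end{equation}
Taking $t=0$ gives $\|x+y\|^2 \geq 1 + r^2\|u\|^2$. Next take $t = \pm r\|v\|$. By the triangle inequality, one of the two signs gives $\|u+tv\| \geq |t|\|v\|$. The right-hand side of \eqref{rotation} is then at least $1+t^2$, so $\|x+y\|^2 \geq 1+t^2 = 1 + r^2\|v\|^2$. Finally, $\max \{\|u\|, \|v\|\} \geq \|y\|/2$.
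\end{proof}

Let us call a norm on $\CC^n$ \emph{admissible} if it is invariant under conjugation and its restriction to $\R^n$ is a real polytope norm. The lemma gives the following.

\begin{twr}
\label{admissible}
Let $\CC^n$ carry an admissible norm. If a real vector $x \notin Y$ has a unique best approximation $y_0$ in a real subspace $Y$, then $y_0$ is real and $2$-strongly unique.
\end{twr}

\begin{proof}
We have $\bar y_0 \in Y$ and $\|x - \bar y_0\| = \|x-y_0\|$, so $y_0$ is real by uniqueness. Translating and rescaling, we may assume that $y_0=0$ and $\|x\|=1$. Theorem \ref{real} applied to $Y_\R$ gives \eqref{sharp}, and Lemma \ref{transfer} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With real vertices or facets, both \eqref{vertices} and \eqref{facets} are unchanged when $z$ is replaced by $\bar z$. On $\R^n$, the norm \eqref{facets} is the maximum of the real functionals $\pm f_j$. The norm \eqref{vertices} has the real unit ball $\conv \{\pm u_1, \ldots, \pm u_N\}$, because for real $z$ each $a_j$ can be replaced by $\re a_j$. Both norms are thus admissible, and Theorem \ref{admissible} gives the first assertion.

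For the second, assume again that $y_0=0$ and $\|x\|=1$, and take a unit vector $v \in Y_\R$. For the norm \eqref{facets} and $t>0$ we have
$$\|x+itv\|^2 = \max_{j} \big( f_j(x)^2 + t^2f_j(v)^2 \big) \leq 1+t^2.$$
Hence, for any $\alpha<2$ and $r>0$, we get $\|x+itv\|^{\alpha} \leq 1+t^2 < 1+rt^{\alpha}$ when $t$ is small.
\end{proof}

In the space $\ell_1^n$ the order in Theorem \ref{main} can be lowered to $1$ \cite[Theorem 4.7]{KL}. Kobos and Lewicki ask, after the proof of that result, whether the same holds for all complex polytope norms with real vertices. It does, and the reason is a stronger form of \eqref{rotation} for $t = \pm 1$.

\begin{twr}
\label{orderone}
In the case \eqref{vertices} of Theorem \ref{main}, the best approximation $y_0$ is $1$-strongly unique.
\end{twr}

\begin{proof}
As before, we may assume that $y_0=0$, $\|x\|=1$ and \eqref{sharp} holds. Let $y=u+iv$ with $u, v \in Y_\R$, and let $x+y = \sum_j (p_j+iq_j)u_j$, with $p_j, q_j \in \R$, attain the minimum in \eqref{vertices}. Then $x+u \pm v = \sum_j (p_j \pm q_j)u_j$. For real $p, q$ we have $|p+q|+|p-q| = 2\max \{|p|, |q|\} \leq 2|p+iq|$. Therefore
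\begin{align*}
2\|x+y\| &\geq \|x+u+v\| + \|x+u-v\| \geq 2 + r \big( \|u+v\| + \|u-v\| \big) \\
&\geq 2 + 2r\max \{\|u\|, \|v\|\} \geq 2 + r\|y\|. \qedhere
\end{align*}
\end{proof}

\section{Faces of complex polytopes and approximation in arbitrary subspaces}
\label{secfaces}

In this section vertices, facets and subspaces need not be real. Both results rest on the lemma below. It says that a face of a complex polytope is an ordinary real polytope, and that the norm grows at least quadratically away from it. Growth estimates of this type are known in optimization for the $\ell_1/\ell_2$ group norms, which include the norm of the complex space $\ell_1^n$ (see \cite{ZS} and \cite[Section 3]{FNP}).

\begin{lem}
\label{face}
Let $X$ be $\CC^n$ with a norm \eqref{vertices} and let $f \in S_{X^*}$. Multiply the vertices by unimodular scalars so that $c_j = f(u_j) \in [0, 1]$. Put $J = \{j : c_j=1\}$ and $K = \{ \sum_{j \in J} b_ju_j : b_j \geq 0 \}$. Then $f(k) = \|k\|$ for $k \in K$, and there is $C>0$ such that
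\begin{equation}
\label{growth}
\dist(z, K)^2 \leq C \|z\| \big( \|z\| - \re f(z) \big) \quad \text{for all } z \in X.
\end{equation}
In particular, $\{z \in B_X : f(z)=1\} = \conv \{u_j : j \in J\}$.
\end{lem}

\begin{proof}
If $k = \sum_{j \in J} b_ju_j$ with $b_j \geq 0$, then $\sum_{j \in J} b_j = f(k) \leq \|k\| \leq \sum_{j \in J} b_j$, which is the first assertion. Choose $C \geq 2$ with $C(1-c_j) \geq 1$ for all $j \notin J$. Let $z = \sum_j a_ju_j$ attain the minimum in \eqref{vertices}, and put $d_j = |a_j| - c_j \re a_j \geq 0$. Then $\sum_j d_j = \|z\| - \re f(z)$. Set $b_j = |a_j|$ for $j \in J$ and $b_j=0$ otherwise. For every $j$ we have
$$|a_j-b_j|^2 \leq C|a_j|d_j.$$
Indeed, for $j \in J$ the left-hand side equals $2|a_j|d_j$, and for $j \notin J$ we have $d_j \geq (1-c_j)|a_j|$. By the Cauchy--Schwarz inequality,
$$\dist(z, K)^2 \leq \Big( \sum_j |a_j-b_j| \Big)^2 \leq C \Big( \sum_j |a_j| \Big) \Big( \sum_j d_j \Big),$$
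which is \eqref{growth}. Finally, if $z \in B_X$ and $f(z)=1$, then all $d_j$ vanish. Thus $a_j=b_j$ for all $j$, and $z \in \conv \{u_j : j \in J\}$. The reverse inclusion is clear.
\end{proof}

The next result was stated without proof in \cite{GZ}. It was proved in \cite[Theorem 2.3]{KL} by constructing a face with exactly two vertices. That construction can be avoided by cutting a facet with a complex line.

\begin{twr}
\label{disjoint}
For $n \geq 2$, no norm on $\CC^n$ has both forms \eqref{vertices} and \eqref{facets}.
\end{twr}

\begin{proof}
Suppose that the norm of $X$ has both forms, and take $M$ minimal in \eqref{facets}. By minimality there is $x$ with $f_1(x) = 1 > |f_j(x)|$ for all $j \geq 2$. In particular $\|f_1\|=1$. Choose a non-zero $y \in \ker f_1$ and let
$$D = \{ t \in \CC : \|x+ty\| \leq 1 \} = \{ t \in \CC : |f_j(x)+tf_j(y)| \leq 1 \text{ for } j \geq 2 \}.$$
By the second description, $0$ is an interior point of $D$, and the boundary of $D$ is covered by finitely many circles. By the first, $D$ is a plane section of the set $\{z \in B_X : f_1(z)=1\}$, which is a real polytope by Lemma \ref{face}. So $D$ is a polygon. This is a contradiction, as finitely many circles cannot cover a side of a polygon.
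\end{proof}

We return to approximation. For $\ell_1^n$ the following theorem is \cite[Theorem 3.9]{KL}. In a local form, that case is also contained in the earlier work of Fadili, Nghia and Tran on group norms \cite[Section 5]{FNT}. For other complex polytope norms the question was left open in \cite{KL}, even for one-dimensional subspaces. The scheme of the proof, in which quadratic growth is combined with the closedness of a cone, appears in \cite[Section 3]{FNP}.

\begin{twr}
\label{general}
For a complex polytope norm, a unique best approximation in any subspace is $2$-strongly unique.
\end{twr}

\begin{proof}
We may assume that $0$ is the unique best approximation in $Y$ for a unit vector $x$. The Hahn--Banach theorem gives a functional $f$ of norm one with $f(x)=1$ and $f|_Y=0$. Take $K$ and $C$ from Lemma \ref{face}. The convex cone $T = K + \R x$ is finitely generated, hence closed.

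We claim that $T \cap Y = \{0\}$. Let $y = k-sx \in Y$ with $k \in K$ and $s \in \R$. Applying $f$ gives $s = \|k\|$. If $s=0$, then $y=0$. If $s>0$, then $\|x+y/s\| = \|k\|/s = 1$, and $y=0$ by uniqueness.

By compactness of $S_Y$ and homogeneity, there is now $\delta>0$ with $\dist(y, T) \geq \delta\|y\|$ for all $y \in Y$. Put $z=x+y$, so that $f(z) = 1 \leq \|z\|$. Since $K-x \subseteq T$, inequality \eqref{growth} yields
\[
\delta^2\|y\|^2 \leq \dist(z, K)^2 \leq C\|z\|(\|z\|-1) \leq C \big( \|x+y\|^2-1 \big). \qedhere
\]
\end{proof}

\section{Strong uniqueness of minimal projections}
\label{secproj}

A projection $P$ from $X$ onto $Y$ is \emph{minimal} if it has the least operator norm among such projections. It is \emph{$2$-strongly unique} if, for some $r>0$, every projection $Q$ onto $Y$ satisfies
$$\|Q\|^2 \geq \|P\|^2 + r\|Q-P\|^2.$$
Theorem \ref{main} does not apply directly to the operator norm, which is not given in either of the forms \eqref{vertices}, \eqref{facets}. For this reason an auxiliary norm on operators is constructed in \cite{KL}. Admissibility, however, passes from $X$ to the operator norm, so their theorem is a special case of Theorem \ref{admissible}.

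\begin{twr}[{\cite[Theorem 5.6]{KL}}]
\label{projreal}
Let $X$ and $Y$ be as in Theorem \ref{main}. If the minimal projection $P$ onto $Y$ is unique, then it is real and $2$-strongly unique.
\end{twr}

\begin{proof}
Identify operators on $X$ with matrices, and so with vectors of $\CC^{n^2}$. From $\bar L z = \overline{L \bar z}$ we get $\|\bar L\| = \|L\|$. In the cases \eqref{vertices} and \eqref{facets} we have, respectively,
$$\|L\| = \max_j \|Lu_j\|_X \quad \text{and} \quad \|L\| = \max_j \|f_j \circ L\|_{X^*}.$$
For real $L$, each term is a real polytope norm of a real vector that depends linearly on $L$. On real matrices the operator norm is therefore a maximum of finitely many linear functionals. Hence it is admissible.

The subspace $V = \{L : L(X) \subseteq Y, \ L|_Y=0\}$ is invariant under conjugation, so it is real. The orthogonal projection $P_0$ onto $Y$ is a real matrix, and the projections onto $Y$ are exactly the operators $P_0-L$ with $L \in V$. Thus $P_0-P$ is the unique best approximation for $P_0$ in $V$, and Theorem \ref{admissible} gives both assertions.
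\end{proof}

We close with the three-dimensional theorem of \cite{KL}, which is independent of polytope norms. Here we claim no new idea. The proof below is that of Kobos and Lewicki, written without the Chalmers--Metcalf operator and its trace. The averaging step is due to Smarzewski (see \cite[Lemma 5.1]{KL}).

\begin{twr}[{\cite[Theorem 5.3]{KL}}]
Let $P$ be a minimal projection from a three-dimensional real or complex normed space $X$ onto a two-dimensional subspace $Y$. If $\lambda = \|P\| > 1$, then $P$ is $2$-strongly unique.
\end{twr}

\begin{proof}
Write $Y = \ker g$. The projections onto $Y$ are the operators $Q = P+g(\cdot)y$ with $y \in Y$, and $\|Q-P\| = \|g\|\|y\|$. By minimality and the Hahn--Banach theorem, there is a functional $\Phi$ of norm one on the space of operators from $X$ to $Y$ with $\Phi(P) = \lambda$ and $\Phi(g(\cdot)y)=0$ for all $y \in Y$. The dual unit ball of this space is the convex hull of the compact set of functionals $L \mapsto h(Lz)$, where $z \in S_X$ and $h \in S_{Y^*}$. So $\Phi(L) = \sum_j \beta_jh_j(Lz_j)$ for some such pairs $(z_j, h_j)$ and some $\beta_j>0$ with sum $1$. It follows that $h_j(Pz_j) = \lambda$ for all $j$ and $\sum_j \beta_jg(z_j)h_j=0$. Consequently,
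$$\|Q\|^2 \geq \sum_j \beta_j |\lambda + g(z_j)h_j(y)|^2 = \lambda^2 + \sum_j \beta_j |g(z_j)|^2 |h_j(y)|^2.$$
As $\lambda>1$, no $z_j$ lies in $Y$, so $g(z_j) \neq 0$. The last sum is thus a positive definite form in $y$, provided that the $h_j$ span $Y^*$.

If they do not, then $h_j = \omega_jh_1$ with $|\omega_j|=1$, because $\dim Y=2$. The vector $z = \sum_j \beta_j\omega_jz_j \in B_X$ then satisfies $g(z)=0$. Hence $\lambda = h_1(Pz) = h_1(z) \leq 1$, a contradiction.
\end{proof}

\end{document}
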